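\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\sm}{\setminus}
\title{Many Semihard Pomerons with Branching Ladders:\\ Positive Probabilities and $n$-Parton Factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Air shower simulations need complete hadronic events at energies where one collision contains many parton scatterings. Drescher, Hladik, Ostapchenko and Werner \cite{DHOW} built one such scattering, the semihard Pomeron, from two parton ladders of deep inelastic scattering (DIS). They deferred the case of many Pomerons. In this paper we treat that case for hadrons and nuclei, and we let the ladders branch, as QCD evolution requires when several partons are taken from one nucleon.

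The program of \cite{DHOW} led to parton-based Gribov--Regge theory \cite{PBGRT} and to EPOS4 \cite{W1,W2}. There the Pomerons share the available momentum, but their weights can become negative. The regularization that cures this destroys the AGK cancellations \cite{AGK}. The single inclusive cross section is then recovered at large transverse momentum by postulated saturation scales, tied to a parametrized deformation function. The ladders do not branch. Other generators order the scatterings and rescale the parton densities \cite{SS}, which gives asymmetric multi-parton distributions \cite{FG}. Branching has been included by reweighting \cite{BG}, and explicitly for two hard scatterings \cite{CGO}. We know of no event model that has been shown to reproduce the factorization formulas, with branching, for every number of scatterings.

We construct such a model and prove three results.
\begin{itemize}
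\item For given parton cascades, these formulas allow at most one distribution of events. It is non-negative if a pair of mean-field conditions can be met, and this criterion is exact for dense systems (Theorem 1).
\item The resulting model has non-negative probabilities and conserves light-cone momentum at all energies and mass numbers. For every $n$, its $n$-parton cross sections equal the factorized ones above an explicit scale. Between that scale and the saturation scale, the difference falls faster than any power (Theorem 2).
\item The configurations can be generated exactly, without a Markov chain. The mean number of trials is linear in the mean number of scatterings (Theorem 3).
\end{itemize}
We work at leading order in the collinear approximation, as does \cite{DHOW}.

\section{The Universality Hypothesis for Many Ladders}

Let us begin with one nucleon. At the scale $Q_0$ it is a random finite set of partons, whose light-cone fractions satisfy $\sum x\le1$. This ensemble is the nonperturbative input, and its one-parton density is the initial distribution $\varphi^i$ of \cite{DHOW}. Different nucleons are independent.

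Put $t=\ln(Q^2/Q_0^2)$. Up to $Q^2=s$, each parton branches independently at the rate
\[
\frac{\alpha_s}{2\pi}P_{i\to jk}(z)\,dz\,dt,\qquad \epsilon<z<1-\epsilon .
\]
The regulator $\epsilon$ makes the cascade finite, and no estimate below depends on it. The mean parton density is the DIS distribution $f^j=\sum_i\varphi^i\otimes E^{ij}_{\rm QCD}$, with regulated kernels.

A \emph{line} is a parton between its creation and its next branching. Two lines are \emph{related} if they are equal or if one descends from the other. We write $\bar v$ for the set of lines related to $v$. A parton that scatters stops evolving, so $n$ scatterings need $n$ mutually unrelated lines. The mean number of such $n$-tuples, at given fractions and scales, is the $n$-parton distribution of jet calculus \cite{KUV}. It contains all the $1\to2$ splitting terms \cite{multi}. Unrelated lines of one nucleon always have $\sum x\le1$.

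Now consider nuclei of mass numbers $A$ and $B$, with fixed nucleon positions $b_a$ and $b_c$ and impact parameter $b$. Let $V^+$ and $V^-$ be the sets of projectile and target lines. A \emph{scattering} $\xi$ consists of a scale $Q$ and two lines present at that scale, $v$ in projectile nucleon $a$ and $w$ in target nucleon $c$. Its \emph{ends} are the points of $v$ and $w$ at the scale $Q$. Its intensity is
\begin{equation}\label{p}
p(d\xi)=T_{ac}\,\frac{d\sigma^{ij}_{\rm Born}}{dQ^2}(x_vx_ws,Q^2)\,dQ^2,
\qquad T_{ac}=T(b+b_a-b_c).
\end{equation}
Here $T\ge0$ is bounded and $\int d^2b\,T=1$. With $Q^2=\min(|\hat t|,|\hat u|)$, the Born cross sections obey
\begin{equation}\label{born}
\frac{d\sigma^{ij}_{\rm Born}}{dQ^2}(\hat s,Q^2)\le\frac{\beta}{Q^4}\,\theta(\hat s-Q^2),
\end{equation}
with a constant $\beta$ of order $\alpha_s^2(Q_0^2)$.

A set of scatterings is \emph{compatible} if its lines are mutually unrelated on each side. The factorization formula for $n$ scatterings, with a test function $F$, is
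\begin{equation}\label{fact}
\sigma_n^{\rm fact}(F)=\int d^2b\;\E\int_{\rm compatible}p(d\xi_1)\cdots p(d\xi_n)\,F(\xi_1,\dots,\xi_n),
\end{equation}
where $\E$ averages over the cascades. For $n=1$ and $F=1$ this is $AB\int d^2b\,G_{\rm semi}$, the result of \cite{DHOW} with binary scaling. For $n=2$ and $3$ it gives double and triple parton scattering.

An event model produces a random compatible set $K$. Its inclusive cross sections are
\[
\sigma_n(F)=\int d^2b\;\E\sum F(\xi_1,\dots,\xi_n),
\]
where the sum runs over ordered tuples of distinct elements of $K$. We extend the universality hypothesis by asking that $\sigma_n=\sigma_n^{\rm fact}$ for all $n$.

This cannot hold at all scales. The scatterings of one nucleon cannot carry more than its momentum, whereas the factorized spectrum grows without bound with the thickness of the other nucleus. So we must find out how far the requirement can be met.

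\section{Many Semihard Pomerons}

We first fix the cascades and choose some class of scatterings. Let $p_{vw}$ be the total intensity of that class between the lines $v$ and $w$. Once a pair $(v,w)$ is selected, its scale is drawn from the normalized intensity. It is therefore enough to consider compatible sets of pairs.

Write $p^K=\prod_{(v,w)\in K}p_{vw}$. We call a probability law \emph{exact} if ${\rm Prob}(K\supset K_0)=p^{K_0}$ for every compatible $K_0$. For $U\subset V^+$ and $W\subset V^-$ define
\[
Z(U,W)=\sum_{K\subset U\times W\ {\rm compatible}}(-1)^{|K|}p^K .
\]
The alternating terms play the role of uncut Pomerons. By inclusion--exclusion, the only candidate for an exact law is
\begin{equation}\label{law}
{\rm Prob}(K)=p^K\,Z(V^+\sm\bar K,\;V^-\sm\bar K),
\end{equation}
where $\bar K$ is the set of lines related to a line of $K$. Conversely, M\"obius inversion shows that these numbers sum to one and have the required inclusive sums. Only their sign is in question.

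This inversion is familiar in multiple scattering \cite{excl}. In combinatorics, (\ref{law}) is known as Shearer's measure \cite{Shearer}. Sorting the configurations by what happens to a line $v\in U$ gives
\begin{equation}\label{rec}
Z(U,W)=Z(U-v,W)-\sum_{w\in W}p_{vw}\,Z(U\sm\bar v,\,W\sm\bar w).
\end{equation}
The same relation holds with the sides exchanged.

A simpler system is a single cascade in an external field $\kappa_v\ge0$. Its analogue of $Z$ is
\begin{equation}\label{z}
z(U)=\sum_{I\subset U\ {\rm unrelated}}\ \prod_{v\in I}(-\kappa_v),
\qquad z(U)=z(U-v)-\kappa_v\,z(U\sm\bar v).
\end{equation}
We call $\kappa$ \emph{admissible} if $z(U)>0$ for all $U$, and then put
\[
u_v(\kappa)=z(V\sm\bar v)/z(V).
\]
These quantities are easy to compute. The value of $z$ on the subtree starting with $v$ is the product of its values on the daughter subtrees, minus $\kappa_v$.

The following standard fact \cite{Shearer} holds for any finite set with a symmetric relation. In particular, it applies to $Z$ itself, viewed as a function of sets of pairs.

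\begin{lemma}
Let $\kappa$ be admissible. Then so is every $\kappa'$ with $0\le\kappa'\le\kappa$. For each set $S$, the ratio $z(U\sm S)/z(U)$ is at least one, and it does not increase when $\kappa$ or $U$ is reduced.
\end{lemma}

\begin{proof}
By (\ref{z}), $z(U)/z(U-v)=1-\kappa_v\,z(U\sm\bar v)/z(U-v)$. The last ratio is a product of ratios $z(U'-v')/z(U')$ with $|U'|<|U|$. Induction on $|U|$ shows that $z(U)/z(U-v)$ stays positive and does not decrease when $\kappa$ is reduced. At $\kappa=0$ it equals one. Multiply over the elements of $S\cap U$. Reducing $U$ amounts to setting some $\kappa_v$ to zero.
\end{proof}

We now let each cascade move in the field of the other. The \emph{mean-field criterion} is the existence of admissible fields $\kappa^\pm$ on $V^\pm$ such that
\begin{equation}\label{mf}
\kappa^+_v\ge\sum_wp_{vw}\,u_w(\kappa^-),\qquad
\kappa^-_w\ge\sum_vp_{vw}\,u_v(\kappa^+).
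\end{equation}
To describe dense systems, define the \emph{$L$-fold system}. It has $L$ mutually unrelated copies of each side, with intensity $p_{vw}/L$ between any copy of $v$ and any copy of $w$.

\begin{theorem}
{\rm(a)} If the mean-field criterion holds, then $Z(U,W)>0$ for all $U$ and $W$. An exact law then exists for the system and for each of its $L$-fold versions.

{\rm(b)} If an exact law exists for infinitely many $L$, then the criterion holds for $(1-\delta)p$, for every $0<\delta<1$.
\end{theorem}

\begin{proof}
(a) We show by induction on $|U|+|W|$ that $Z(U,W)>0$ and
\begin{equation}\label{ind}
\frac{Z(U,W)}{Z(U-v,W)}\ge\frac{z(U)}{z(U-v)}\qquad(v\in U),
\end{equation}
together with the same inequality on the target side. On each side, $z$ is taken with the field of that side. The induction starts from $Z(\emptyset,\emptyset)=1$.

Remove lines one at a time, and use the induction hypothesis and Lemma 1. This gives
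\[
\frac{Z(U\sm\bar v,W\sm\bar w)}{Z(U\sm\bar v,W)}\le\frac{z(W\sm\bar w)}{z(W)}\le u_w(\kappa^-),
\qquad
\frac{Z(U\sm\bar v,W)}{Z(U-v,W)}\le\frac{z(U\sm\bar v)}{z(U-v)} .
\]
By (\ref{rec}) and (\ref{mf}), the left side of (\ref{ind}) is therefore at least
\[
1-\kappa^+_v\frac{z(U\sm\bar v)}{z(U-v)}=\frac{z(U)}{z(U-v)}>0 .
\]
The target side is treated in the same way. Since $z$ factorizes over copies, the same fields satisfy (\ref{mf}) in every $L$-fold system.

(b) Discard the lines that have no interactions, and let $N$ be the number of remaining lines. Put $p'=(1-\delta/2)p$, and let $p'_{\min}$ be its smallest positive entry.

Take an exact law of the $L$-fold system and delete each scattering independently with probability $\delta/2$. The result is an exact law for $p'$ in which the empty event has positive probability. The alternating sum over any set of pairs is the probability that none of them is chosen, so it is positive. Hence Lemma 1 applies to $Z$.

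Consider the subsystem with $L-k$ copies on each side and intensities $p'/L$. Let $m^k_v$ be the factor by which its $Z$ grows when $\bar v$ is removed from one copy, and define $m^k_w$ likewise. By Lemma 1, these numbers are at least one and do not increase with $k$. For $0\le k\le L-2$ put
\[
\kappa^+_v=\Big(1-\frac kL\Big)\sum_wp'_{vw}\,m_w^{k+1},
\]
and define $\kappa^-$ symmetrically. We claim that $\kappa^+$ is admissible and that $u_v(\kappa^+)\le m_v^k$.

Let $Y(U)$ be the value of $Z$ for the subsystem in which one of the $L-k$ projectile copies is reduced to $U$. This subsystem contains $L-k-1$ complete copies on each side. So (\ref{rec}) and Lemma 1 give
\[
Y(U)\le Y(U-v)-\kappa^+_v\,Y(U\sm\bar v).
\]
Suppose that $z(U')/z(U'-v')\ge Y(U')/Y(U'-v')>0$ for all sets $U'$ smaller than $U$. Then
\[
\frac{z(U)}{z(U-v)}=1-\kappa_v^+\frac{z(U\sm\bar v)}{z(U-v)}
\ge1-\kappa_v^+\frac{Y(U\sm\bar v)}{Y(U-v)}\ge\frac{Y(U)}{Y(U-v)}>0 .
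\]
By induction, $\kappa^+$ is admissible and $u_v\le Y(V^+\sm\bar v)/Y(V^+)=m_v^k$. This proves the claim, and its mirror image follows in the same way.

An admissible field is smaller than one on every line. The case $k=0$ thus gives $m^1\le1/p'_{\min}$ on every line. Put $C=(p'_{\min})^{-N}$ and $J=\lfloor\sqrt L\rfloor$. For $k\ge1$, the product of all the $m^k$ lies in $[1,C]$ and does not increase with $k$. So for some $1\le k\le J$ we have $m^k\le C^{1/J}m^{k+1}$ on every line. For this $k$,
\[
\kappa_v^+\ge\Big(1-\frac JL\Big)C^{-1/J}\sum_wp'_{vw}\,u_w(\kappa^-),
\]
and likewise for $\kappa^-$. The prefactor tends to one as $L\to\infty$, which proves (b).
\end{proof}

The criterion has a simple special case. Put $\rho_v=\sum_wp_{vw}$ and $\rho_w=\sum_vp_{vw}$. The \emph{opacity} of a tree is the sum of $\rho$ over its lines.

\begin{corollary}
If every tree on both sides has opacity at most $1/4$, an exact law exists. The constant $1/4$ cannot be increased.
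\end{corollary}

\begin{proof}
Take $\kappa=2\rho$. For $U$ inside one tree, (\ref{z}) gives inductively
\[
1\ge z(U)\ge1-\sum_{v\in U}\kappa_v\ge\tfrac12 .
\]
Since $z$ factorizes over trees, $\kappa$ is admissible and $u\le2$. So (\ref{mf}) holds.

For one line on each side, (\ref{mf}) reads $\kappa^+(1-\kappa^-)\ge p$ and $\kappa^-(1-\kappa^+)\ge p$. Multiplying these gives $p\le1/4$. If $p>1/4$, then by Theorem 1(b) the $L$-fold system has no exact law for large $L$. Its trees all have opacity $p$.
\end{proof}

Without branching, $Z$ is a matching polynomial, and the constant $1/4$ is that of Heilmann and Lieb \cite{HL}. The corollary can also be deduced from their bound. Theorem 1 gives in addition the sharp boundary for dense systems of arbitrary trees.

\section{The Saturation Line}

We can now define the model. For a point $\pi$ on a cascade, let $r(\pi)$ be the intensity of all scatterings with an end at or beyond $\pi$, that is, on the rest of its line or on a descendant. Along each path, $r$ is right-continuous and does not increase.

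Fix $0<r_0<1/4$, and call $\pi$ \emph{dilute} if $r(\pi)\le r_0$. The first dilute points form a saturation line, which changes from event to event. The points beyond it form mutually unrelated trees, each of opacity at most $r_0$. A line that crosses the saturation line is represented in these trees by its dilute part. A scattering is dilute if both its ends are.

An event is made in three steps.
\begin{enumerate}
\item Generate the cascades of all nucleons.
\item Draw the dilute scatterings from their exact law (\ref{law}), which exists by the corollary.
\item Draw an independent Poisson sample of the other scatterings, with intensity $p$. Go through it in uniformly random order, and accept each scattering that is compatible with all those already accepted, including those of step 2.
\end{enumerate}
All nucleons and both sides are treated alike. Soft Pomerons may be added as further candidates in step 3 without affecting the results below.

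Step 2 is what distinguishes the model from a veto on a Poisson sample. Even for one pair of lines, a veto gives the rate $1-e^{-p}$ instead of $p$, a relative error of first order in the opacity.

It remains to control the fluctuations of the saturation line. For $0<\omega<1$ put
\[
\gamma=\sup_{i,\;Q\ge Q_0}\frac{\alpha_s}{2\pi}\sum_{jk}\int_0^1dz\,P_{i\to jk}(z)\,[z^\omega+(1-z)^\omega-1].
\]
The integral converges, since the bracket vanishes at both endpoints as a positive power. We make two assumptions for the estimates involving $\omega$:
\begin{itemize}
\item[(i)] $2\gamma<1+\omega$. This is mild: for $\omega=1/2$ one has $\gamma\simeq1.1\,\alpha_s(Q_0^2)$.
\item[(ii)] The sum $\sum x^\omega$ over the initial partons of a nucleon has finite exponential moments of all orders, bounded independently of $s$.
\end{itemize}
Assumption (ii) holds, for example, for a Poisson ensemble conditioned on $\sum x\le1$, if its intensity has a bounded $\omega$-th moment.

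For a nucleon $a$, let $X_a(t)=\sum x^\omega$ over its partons at scale $t$. For a point $\pi$ with fraction $x_\pi$, let $X_\pi(t)=\sum(x/x_\pi)^\omega$ over its descendants. Define
\[
R_a=\sup_{t\ge0}e^{-\gamma t}X_a(t),\qquad R_\pi=\sup_{t\ge t_\pi}e^{-\gamma(t-t_\pi)}X_\pi(t).
\]

\begin{lemma}
For every $\lambda<1$, the quantities $\E\,e^{\lambda R_a}$ and $\E\,e^{\lambda R_\pi}$ are bounded by a constant that depends only on $\lambda$ and on the bounds in {\rm(ii)}. The bound for $R_\pi$ also holds conditionally on the cascade up to $t_\pi$.
\end{lemma}

\begin{proof}
We use the standard exponential supermartingale. Write $X$ and $R$ for either case, and count $t$ from the starting scale. A branching increases $X$ by some $\Delta\in[0,1]$. The sum of these increments, weighted by their rates, is at most $\gamma X$.

For $\vartheta>0$, convexity gives $e^{\vartheta\Delta}-1\le(e^\vartheta-1)\Delta$. So $e^{\vartheta(t)X(t)}$ is a supermartingale if $\vartheta'=-\gamma(e^\vartheta-1)$. Choose $\mu\in(\lambda,1)$ and take the solution $1-e^{-\vartheta(t)}=\mu e^{-\gamma t}$. It satisfies $\vartheta(t)\ge\mu e^{-\gamma t}$. The maximal inequality now yields
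\[
{\rm Prob}(R>y)\le e^{-\mu y}\,\E\,e^{\vartheta(0)X(0)} .
\]
The last factor is bounded by (ii), or because $X_\pi$ starts at one.
\end{proof}

Let $\tau_+$ bound $\sum_cT_{ac}$ and let $\tau_-$ bound $\sum_aT_{ac}$, for all nucleons and all $b$. These are the maximal thicknesses seen by a nucleon. Given $x^\pm$ and $Q\ge Q_0$, put $\nu=1+\omega-\gamma$ and
\[
Q_\pm^{2\nu}=\frac{\beta\,\tau_\pm\,(x^\pm s)^\omega}{4r_0(1+\omega-2\gamma)\,Q_0^{2\gamma}},
\qquad
g=\frac{\beta\,(s/Q^2)^\omega\,(Q^2/Q_0^2)^{2\gamma}}{(1+\omega-2\gamma)\,Q^2},
\qquad
\bar G(b)=g\sum_{a,c}T_{ac}.
\]
The scales $Q_\pm$ grow as powers of energy and thickness, as saturation scales should \cite{GLR}.

\begin{theorem}
Let $0\le F\le1$. Suppose that $F$ vanishes unless all $n$ scatterings have scale at least $Q$, projectile fraction at most $x^+$ and target fraction at most $x^-$. For all $s$, $A$, $B$ and $n$ the following hold.

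{\rm(a)} The model has non-negative probabilities, and no nucleon gives up more than its light-cone momentum. Moreover, $\sigma_n(F)\le\sigma_n^{\rm fact}(F)$.

{\rm(b)} If $2r_0Q^4\ge\beta\,\tau_\pm x^\pm s$ for both signs, then $\sigma_n(F)=\sigma_n^{\rm fact}(F)$.

{\rm(c)} Under {\rm(i)} and {\rm(ii)}, for every $0<\lambda<1$,
\begin{equation}\label{main}
\sigma_n^{\rm fact}(F)-\sigma_n(F)\le C\sum_\pm e^{-\lambda(Q/Q_\pm)^\nu}\int d^2b\;\bar G(b)^n .
\end{equation}
The constant $C$ depends only on $n$, $\lambda$ and the bounds in {\rm(ii)}.
\end{theorem}

\begin{proof}
(a) Each step is a probability law, and its output is compatible. This gives the first two statements.

Fix the cascades. The sets drawn in steps 2 and 3 are independent. Before any rejection, their union therefore has $n$-fold inclusive intensity $p(d\xi_1)\cdots p(d\xi_n)$ on compatible tuples. Rejections only lower this intensity, and they never remove a dilute scattering. So $\sigma_n\le\sigma_n^{\rm fact}$, and the difference is at most the part of (\ref{fact}) in which some end is not dilute.

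(b) In (\ref{born}) use $\theta(\hat s-Q'^2)\le\hat s/Q'^2$. At every scale, the descendants of a projectile point $\pi$ carry the total fraction $x_\pi$, and each target nucleon carries at most one. If $x_\pi\le x^+$ and $Q_\pi\ge Q$, then
\[
r(\pi)\le\beta\tau_+x^+s\int_{Q^2}^\infty\frac{dQ'^2}{Q'^6}=\frac{\beta\tau_+x^+s}{2Q^4}\le r_0 .
\]
The same holds on the target side. Thus every scattering in the support of $F$ is dilute.

(c) Now use $\theta(\hat s-Q'^2)\le(\hat s/Q'^2)^\omega$, so that
\begin{equation}\label{pw}
p(d\xi)\le\frac{\beta\,T_{ac}}{Q'^2}\Big(\frac{x_vx_ws}{Q'^2}\Big)^\omega dt .
\end{equation}
Let $\mathcal B$ be the set of scatterings that pass the cuts, and put $G=p(\mathcal B)$. Sum (\ref{pw}) over the lines and integrate over $t$. The integral converges by (i), and
\[
G\le g\sum_{a,c}T_{ac}R_aR_c .
\]
Jensen's inequality and Lemma 2 give $\E\,G^m\le C_m\bar G^m$ for every real $m\ge1$.

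Next let $\pi$ be the projectile end, in nucleon $a$, of a scattering in $\mathcal B$. The same integration gives
\[
r(\pi)\le4r_0\Big(\frac{Q_+}{Q}\Big)^{2\nu}R_\pi\tilde R_a,
\qquad \tilde R_a=\frac1{\tau_+}\sum_cT_{ac}R_c .
\]
Put $y=(Q/Q_+)^\nu$. If $\pi$ is not dilute, then $R_\pi+\tilde R_a\ge2(R_\pi\tilde R_a)^{1/2}>y$. With $\mu=\sqrt\lambda$, the indicator $\chi(\xi)$ of this event satisfies
\[
\chi\le e^{-\mu y}\,e^{\mu R_\pi}\,e^{\mu\tilde R_a}.
\]

Insert this bound and (\ref{pw}) into $\E\int_{\mathcal B}p(d\xi)\chi$. The two sides of the collision are independent, so at fixed $t$ we may average them separately. On the projectile side, conditioning on the cascade up to $t$ and using Lemma 2 gives
\[
\E\sum_{v\ {\rm in}\ a}x_v^\omega\,e^{\mu R_{(v,t)}}\le C\,\E X_a(t)\le C'e^{\gamma t}.
\]
On the target side, the weights in $\tilde R_a$ sum to at most one. By Jensen's inequality, $\tilde R_a$ obeys the bound of Lemma 2 for every exponent below one. H\"older's inequality then gives
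\[
\E\,X_c(t)\,e^{\mu\tilde R_a}\le e^{\gamma t}\,\E\,R_c\,e^{\mu\tilde R_a}\le C''e^{\gamma t}.
\]
Integrating over $t$, we obtain $\E\int_{\mathcal B}p(d\xi)\chi\le C\,\bar G\,e^{-\mu y}$.

For general $n$, drop the compatibility condition and bound each of the other $n-1$ integrals by $G$. By H\"older's inequality for the measure $\E\int_{\mathcal B}p(d\xi)$,
\[
\E\int_{\mathcal B}p(d\xi)\,\chi\,G^{n-1}
\le\Big(\E\int_{\mathcal B}p(d\xi)\,\chi\Big)^{\mu}
\Big(\E\,G^{1+\frac{n-1}{1-\mu}}\Big)^{1-\mu}
\le C\,\bar G^n\,e^{-\lambda y}.
\]
Target ends are treated in the same way. Summing over the $2n$ ends and integrating over $b$ proves (\ref{main}).
\end{proof}

The prefactor in (\ref{main}) is only a power of $Q$ and $s$. Thus the model adds no power correction in $Q_\pm/Q$ to the factorization formula, for any $n$. The number of scatterings in the event need not be small, since diluteness is a condition on each subtree separately.

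For $n=1$ we recover the semihard Pomeron of \cite{DHOW} and binary scaling, now inside complete multi-Pomeron events and with a proved error bound. The nucleon positions may be averaged over whenever $\tau_\pm$ bound all the configurations.

\section{Parton and Hadron Production}

Only step 2 needs a new Monte Carlo method, because (\ref{law}) contains alternating sums with exponentially many terms. We avoid evaluating them. For matchings, Shearer's measure has been sampled by recursive coin tossing in \cite{HMY}. We extend that idea to branching cascades.

In this section, $V^\pm$ are the sets of dilute lines and $p_{vw}$ is the intensity of the dilute scatterings. For a set $U$, put
\[
h_v(U)=1-2\sum\rho_{v'} ,
\]
where the sum runs over the lines $v'\in U$ that lie in the tree of $v$. Then $1\ge h_v\ge1-2r_0>1/2$. For $v\notin U$ and $w\in W$ define
\[
q_{vw}=p_{vw}\frac{Z(U\sm\bar v,W\sm\bar w)}{Z(U,W)},\qquad
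q_v=\sum_{w\in W}q_{vw},\qquad y_v=\frac{2\rho_v}{h_v(U)} .
\]
By (\ref{rec}) and the definition of $h$,
\begin{equation}\label{qy}
1-q_v=\frac{Z(U+v,W)}{Z(U,W)},\qquad 1-y_v=\frac{h_v(U+v)}{h_v(U)} .
\end{equation}

We use two routines and their mirror images, always with fresh random numbers.

\medskip\noindent
{\bf Test}$(S;U,W)$, for $S\subset U$ inside one tree. Remove the lines of $S$ from $U$ one at a time. When $v$ has been removed, leaving $U'$, draw $k\ge0$ with probability $(1-y_v)y_v^k$, where $y_v$ is evaluated at $U'$. Call Try$(v;U',W)$ $k$ times. The test succeeds if none of these calls fails.

\medskip\noindent
{\bf Try}$(v;U,W)$, for $v\notin U$ with $\rho_v>0$. Choose $w$ with probability $p_{vw}/\rho_v$, and fail if $w\notin W$. Run Test$(U\cap\bar v;U,W)$ and the mirror Test$(W\cap\bar w;U\sm\bar v,W)$. If both succeed, return $w$ with probability
\[
\frac{h_v(U\sm\bar v)\,h_w(W\sm\bar w)}{2\,h_w(W)}\le1 .
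\]
In all other cases, fail.

\medskip
The main loop starts from $K=\emptyset$, $U=\emptyset$ and $W=V^-$. It visits the projectile lines in any fixed order, and skips those related to a line of $K$. At any other line $v$, it calls Try$(v;U,W)$ with probability $y_v$. If a line $w$ is returned, it adds $(v,w)$ to $K$ and replaces $(U,W)$ by $(U\sm\bar v,W\sm\bar w)$. Otherwise it adds $v$ to $U$.

\begin{theorem}
The loop terminates almost surely, and its output has the law {\rm(\ref{law})}. The mean number of calls of {\rm Try}, nested calls included, is at most
\[
\frac{4}{1-4r_0}\sum_{v,w}p_{vw},
\]
where the sum is the mean number of dilute scatterings.
\end{theorem}

\begin{proof}
Each nested call of Try has a smaller value of $|U|+|W|$, so the routines terminate and we may use induction on this number. We claim that Try returns $w$ with probability $q_{vw}/y_v$, and that Test succeeds with probability
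\begin{equation}\label{test}
\frac{h(U)\,Z(U\sm S,W)}{h(U\sm S)\,Z(U,W)} .
\end{equation}
Here $h$ refers to the tree that contains $S$.

By the induction hypothesis, one stage of Test succeeds with probability
\[
\sum_{k\ge0}(1-y_v)\,y_v^k\,(q_v/y_v)^k=\frac{1-y_v}{1-q_v}.
\]
By (\ref{qy}), the product over the stages telescopes to (\ref{test}). Multiplying the four probabilities that occur in Try, we find that it returns $w$ with probability
\[
\frac{p_{vw}\,h_v(U)}{2\rho_v}\,\frac{Z(U\sm\bar v,W\sm\bar w)}{Z(U,W)}=\frac{q_{vw}}{y_v}.
\]
This proves the claim.

In the main loop, the pair $(v,w)$ is thus added with probability $q_{vw}$. By the definition of $q_{vw}$ and by (\ref{qy}), each history has probability $p^KZ(U,W)$ after every step. At the end, $U=V^+\sm\bar K$ and $W=V^-\sm\bar K$. The final $K$ determines the history, so its law is (\ref{law}).

For the cost, put $D=1/(1-4r_0)$ and $D'=(1-2r_0)D=1+2r_0D$. We show by the same induction that Try makes on average at most $D'/h_v(U)$ calls, itself included, and Test at most $D'(1/h(U)-1)$.

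In one stage of Test, the mean of $k$ is $2\rho_v/h(U'+v)$. That stage therefore costs at most
\[
\frac{2\rho_vD'}{h(U'+v)\,h(U')}=D'\Big(\frac1{h(U'+v)}-\frac1{h(U')}\Big).
\]
Summing over the stages and using $h\le1$ gives the bound for Test. Since $h\ge1-2r_0$, this bound never exceeds $2r_0D$. Hence Try costs at most
\[
1+D'\Big(\frac1{h_v(U)}-1\Big)+2r_0D=\frac{D'}{h_v(U)}\le D .
\]
The main loop calls Try at $v$ with probability at most $4\rho_v$, which completes the proof.
\end{proof}

Given $K$, we keep the paths that lead from the initial partons to the scattered ones. These are the ladders, and two ladders share their first rungs when their paths coincide. A daughter that leaves these paths is an emitted parton, and its further spacelike evolution is discarded. Initial partons without a scattered descendant stay in the remnant. The fractions of the scattered partons, the emitted partons and the remnant then add up to one in every nucleon. Timelike radiation, colour flow and kinky strings can be added as in \cite{DHOW}.

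Several limits of these results should be kept in mind. The initial ensemble is an input, and step 3 is a modelling choice that matters in the saturated region. The conserved quantities are light-cone fractions; transverse recoil and colour or spin interference are not treated. Theorem 1(b) concerns laws that are exact for each pair of cascades. It does not exclude a model that matches only the averages (\ref{fact}) down to lower scales.

The profile (\ref{p}) also ignores the distance between partons of one nucleon, which matters for the splitting terms \cite{transv}. Such distances can be included. Theorems 1, 2(a) and 3 hold for any finite intensity with a density in $Q^2$, and Theorems 2(b) and 2(c) use only the upper bound given by (\ref{p}) and (\ref{born}). We do not address the overlap between splitting on both sides and higher-order single scattering. The model has not been implemented or compared with data.

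\end{document}
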